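\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\def\bC{\mathbb C} \def\bQ{\mathbb Q} \def\bN{\mathbb N} \def\bM{\mathbb M}
\def\fa{\mathfrak a} \def\fk{\mathfrak k} \def\fm{\mathfrak m} \def\fn{\mathfrak n}
\def\cG{\mathcal G} \def\cT{\mathcal T} \def\cV{\mathcal V}
\def\cX{\mathcal X} \def\cY{\mathcal Y}
\def\td{\mathrm d} \def\op{\oplus} \def\la{\langle} \def\ra{\rangle}
\def\Hom{\mathrm{Hom}} \def\OG{\mathrm{OG}} \def\Gr{\mathrm{Gr}}
\def\Mat{\mathrm{Mat}} \def\Sym{\mathrm{Sym}} \def\tr{\mathrm{tr}} \def\pr{\mathrm{pr}}

\begin{document}

\title{Universality of the infinitesimal period relation}
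\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every system of polynomial partial differential equations is reproduced by the germs of variations of Hodge structure with prescribed finite jets. This happens in weight two as soon as $h^{2,0}\ge3$, and for variations of Calabi--Yau type in weight four; both thresholds are sharp. Consequently it is undecidable whether a finite jet extends to a variation of Hodge structure, and formal variations need not be approximable by convergent ones.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how complicated the local solutions of the infinitesimal period relation can be. Let $D$ be a period domain, and let $\check D=G/P$ be its compact dual. The infinitesimal period relation (IPR) is the $G$--invariant differential system $\td F^i\subset F^{i-1}$ on $\check D$. Its integral manifolds are called \emph{horizontal}, and their germs are the local variations of Hodge structure.

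The problem of describing these germs is surveyed in \cite{CGG}, and the known answers are orderly. Every integral element is tangent to a horizontal germ \cite{May}. The horizontal Schubert varieties account for all the dimensions that occur \cite{R}, and Kerr--Robles proved that the smooth ones are Hermitian symmetric \cite{KR}. Germs of the largest dimension were studied in \cite{C,CKT,May}; the prototype is

\begin{theorem}[\cite{C}]\label{T:C}
In weight two, with $h^{2,0}=p\ge3$ and $h^{1,1}=2\ell\ge4$, a horizontal germ has dimension at most $p\ell$. If equality holds, then it is a germ of a smooth horizontal Schubert variety $\Gr(p,\bC^{p+\ell})$.
\end{theorem}

\noindent Other germs are described by generating functions. A horizontal germ $M$ of weight $w$ is of \emph{Calabi--Yau type} if $h^{w,0}=1$ and $TM\to\Hom(H^{w,0},H^{w-1,1})$ is an isomorphism. Bryant--Griffiths and Carlson--Toledo established

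\begin{theorem}[\cite{BG,CT}]\label{T:BG}
In weight three, the germs of Calabi--Yau type correspond to Legendrian germs in projective space, and so are given by one arbitrary function. In weight two, the IPR is a contact system when $h^{2,0}=2$.
\end{theorem}

Our main result is that, in the next case on either side, the IPR contains every algebraic differential equation. Let $\Sigma$ be a finite system of polynomial equations in variables $x=(x_1,\dots,x_n)$, unknown functions $y=(y_1,\dots,y_m)$ and their partial derivatives. A \emph{realization} of $\Sigma$ in $D$ is a map
\[
 \Phi:\bC[[x]]^m\times\cG\ \longrightarrow\
 \{\text{formal germs of $N$--dimensional submanifolds at }o\in D\}
\]
with the three properties below. Here $\cG$ is the space of all tuples, of a fixed length, of power series in some auxiliary variables with no terms of degree less than four. The realization is \emph{exact} if $\cG=0$.
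\begin{enumerate}
\item[(R1)] There is an $l_0$ such that, for all $l$, the jet $j^l\Phi(y,g)$ is a polynomial function of $j^{l+l_0}(y,g)$, and $j^l(y,g)$ is determined by $j^{l+l_0}\Phi(y,g)$. The germ $\Phi(y,g)$ converges if and only if $(y,g)$ does. If it is algebraic, then so is $y$.
\item[(R2)] The germ $\Phi(y,g)$ is horizontal if and only if $y$ solves $\Sigma$.
\item[(R3)] There is a $k$ such that every horizontal germ with the same $k$--jet as some $\Phi(y,g)$ lies in the image of $\Phi$. Here $y$ need not be a solution.
\end{enumerate}
The substance is in (R3). After finitely many conditions have been imposed at the single point $o$, the horizontal germs are in bijection with $\{\text{solutions of }\Sigma\}\times\cG$.

\begin{theorem}\label{T:main}
Every system $\Sigma$ of polynomial partial differential equations has
\begin{enumerate}
\item[(i)] an exact realization in a period domain of weight two;
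\item[(ii)] for each $p\ge3$, a realization in a period domain of weight two with $h^{2,0}=p$;
\item[(iii)] a realization in a period domain of weight four, with Hodge numbers of the form $(1,N,h,N,1)$, whose horizontal germs are of Calabi--Yau type.
\end{enumerate}
If $\Sigma$ is defined over $\bQ$, then the polynomial maps of \emph{(R1)} are defined over $\overline\bQ$.
\end{theorem}

\noindent Thus a classification of local variations of Hodge structure would include a classification of the solutions of all such $\Sigma$. The statement is modelled on the universality theorems of Mn\"ev \cite{Mn} and Vakil \cite{V} for moduli spaces. The proof uses the theory of linear systems of finite type, the commuting Hessians of \cite{CT}, and the Tits transforms that appear in \cite{KR}. The middle Hodge number grows with $\Sigma$. The theorem is local, and makes no claim that these germs come from algebraic geometry.

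As an application we study the finite jets of variations of Hodge structure (Proposition \ref{P:jets}). There is a single period domain with $h^{2,0}=3$ in which no algorithm decides whether a jet of a fixed order extends to a horizontal germ. In the same domain some jets extend formally but not convergently, and the set of jets that extend is neither constructible nor Galois invariant. None of this occurs for $h^{2,0}\le2$, or for Calabi--Yau type in weight at most three. So (ii) and (iii) are sharp (Remark \ref{R:sharp}).

\section{Horizontal germs}

\subsection{Conventions}

In even weight, $\check D$ is a variety of isotropic flags in a complex vector space $V$ with a nondegenerate symmetric form $Q$. The orthogonal group acts transitively and preserves the IPR. For local questions we may therefore use any model of $(V,Q)$ and any base point $o\in\check D$. A model defined over $\bQ$ can be identified with the given polarized space over $\overline\bQ$, in such a way that $o\in D$.

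Germs are formal unless they are called convergent, and $\fm$ denotes the maximal ideal of the power series ring at hand. A germ of a submanifold is a graph in suitable algebraic coordinates. Its $k$--jet is the class of the graphing functions modulo $\fm^{k+1}$, and it is \emph{algebraic} if those functions are.

\subsection{Weight two}\label{S:two}

Let $A$ be a vector space, and let $B$ carry a nondegenerate symmetric form $\la\,,\ra$. Give $V=A\op B\op A^*$ the quadratic form $2\lambda(a)+\la\beta,\beta\ra$. The compact dual with $h^{2,0}=\dim A$ and $h^{1,1}=\dim B$ is the orthogonal Grassmannian $\OG(\dim A,V)$, and the IPR is $Q(\td F,F)=0$. The points near $o=A$ are the graphs
\begin{equation}\label{E:chart}
 F=\{(a,u_a,\lambda_a)\mid a\in A\},\qquad
 \lambda_a(b)+\lambda_b(a)+\la u_a,u_b\ra=0 .
\end{equation}
So $u\in\Hom(A,B)$ and the skew part of $\lambda$ are coordinates, and the IPR reads $\td\lambda_a(b)=-\la\td u_a,u_b\ra$.

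Given a germ $u:(Z,0)\to(\Hom(A,B),0)$ on a vector space $Z$, define $\lambda_a(b)$ by integrating $-\la\td u_a,u_b\ra$ along the rays from $0$. Then \eqref{E:chart} holds, and we obtain a germ $\Lambda(u):(Z,0)\to(\check D,o)$. It is horizontal if and only if
\begin{equation}\label{E:ipr}
 \la\td u_a\wedge\td u_b\ra=0\qquad\text{for all }a,b\in A,
\end{equation}
and every horizontal germ of a map is of this form.

\begin{example}[Contact system]\label{eg:contact}
If $\dim A=1$, then \eqref{E:ipr} is vacuous. If $\dim A=2$, it says that $u$ is isotropic for a symplectic form on $B\op B$. In linear Darboux coordinates $(x,x';\eta,\eta')$ adapted to its tangent space, an isotropic submanifold is a graph over $x$ with
\[
 \eta_i=\partial_iS-\eta'\cdot\partial_ix' ,
\]
where the functions $x'(x)$, $\eta'(x)$ and $S(x)$ are subject to no differential equation.
\end{example}

\subsection{Weight four}\label{S:four}

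Let $V_1=T\op H\op T^*$ be a quadratic space as in \S\ref{S:two}, with $\dim T=N$, and add a hyperbolic plane to obtain $V=\bC\op V_1\op\bC$. The compact dual with Hodge numbers $(1,N,\dim H,N,1)$ consists of the isotropic flags $F^4\subset F^3$ of dimensions $1$ and $N+1$. An open subset is parameterized by the pairs $(\varphi,\Pi)$, with $\varphi\in V_1$ and $\Pi\subset V_1$ an isotropic $N$--plane:
\[
 F^4=\bC\,\bigl(1,\varphi,-\tfrac12Q(\varphi,\varphi)\bigr),\qquad
 F^3=F^4+\{(0,v,-Q(\varphi,v))\mid v\in\Pi\}.
\]
We take $o=(0,T)$. The IPR says that $\td\varphi\in\Pi$ and $Q(\td\Pi,\Pi)=0$.

Let $\varphi(t)=(t,U(t),U'(t))$ be a graph over $T$, with $U,U'\in\fm^2$. Call it \emph{null} if $Q(\td\varphi,\td\varphi)=0$. In that case $Q(\partial_i\partial_j\varphi,\partial_l\varphi)$ is symmetric in $i,j$ and skew in $j,l$, hence zero. So $\varphi$ and its tangent planes form a horizontal germ $\hat\varphi$ of Calabi--Yau type.

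To define $\hat\varphi$ for an arbitrary graph, let $\Pi$ be the isotropic plane whose coordinates \eqref{E:chart} are $\td U$ and the skew part of $\td U'$. Then $\hat\varphi$ is horizontal if and only if $\varphi$ is null. Moreover, if $k\ge1$, a horizontal germ with the same $k$--jet as $\hat\varphi$ comes from a null graph with the same $k$--jet as $\varphi$.

\subsection{Systems of finite type}\label{S:ft}

We need a uniform version of a classical criterion, cf.~\cite{Sp}.

\begin{lemma}\label{L:ft}
Given vector spaces $U$ and $C$, there is an integer $k_0$ with the following property. If $\cY\subset\Hom(U,C)$ is a subspace with no element of rank one, then every polynomial $f:U\to C$ whose differential takes its values in $\cY$ has degree less than $k_0$.
\end{lemma}

\begin{proof}
The space of such $f$ is the graded dual of the $S(U)$--module $\mathcal M=(S(U)\otimes C^*)/(\cY^\perp)$. The fibre of $\mathcal M$ at $0\ne\eta\in U^*$ is dual to $\{c\mid\eta\otimes c\in\cY\}=0$. So $\mathcal M$ is finite dimensional by the Nullstellensatz. The subspaces $\cY$ of a given dimension with no element of rank one form a quasi-projective variety. The conditions $\mathcal M_l\ne0$ define a decreasing sequence of closed subsets with empty intersection, so one of them is empty.
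\end{proof}

Fix a subspace $A_0\subset A$. For $v,v'\in\Hom(A,B)$ define $[v,v']\in(A_0\otimes A)^*$ by
\[
 [v,v'](a,b)=\la va,v'b\ra-\la vb,v'a\ra .
\]
The equations \eqref{E:ipr} with $a\in A_0$ say that $[\partial_iu,\partial_ju]=0$. Let $\fa\subset\Hom(A,B)$ be a subspace with $[\fa,\fa]=0$. We call a subspace $\fk\subset\fa$ \emph{large} if
\[
 \{v\in\Hom(A,B)\mid[v,\fk']=0\}=\fa
\]
for every subspace $\fk'\subset\fk$ of codimension at most one. This strengthens the centralizer condition used to prove that variations are maximal, as in \cite{CD}. Any subspace of $\fa$ containing a large one is large. Fix a linear projection $\pr:\Hom(A,B)\to\fa$.

\begin{lemma}\label{L:trap}
There is a $k\ge1$, depending only on $\dim Z$ and $\dim A$, with the following property. Suppose that $u$ solves \eqref{E:ipr}, and agrees modulo $\fm^{k+1}$ with a germ $(Z,0)\to(\fa,0)$ whose differential $\iota:Z\to\fa$ at $0$ has large image. Then $u$ takes its values in $\fa$.
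\end{lemma}

\begin{proof}
Suppose that $u-\pr\,u\ne0$, and let $\nu$ be its homogeneous part of lowest degree. This degree exceeds $k$. Since $[\fa,\fa]=0$, the lowest order terms of $[\partial_iu,\partial_ju]=0$ say that the $1$--form $[\nu,\iota(\td z)]$ is closed. It is then the differential of a homogeneous polynomial $f$, and it takes its values in
\[
 \cY=\{z\mapsto[v,\iota z]\mid v\in\Hom(A,B)\}.
\]
If $z\mapsto[v,\iota z]$ has rank at most one, then $v\in\fa$ by largeness, and the map is zero. For $k$ large, Lemma \ref{L:ft} gives $f=0$. So $\nu$ takes its values in $\fa\cap\ker\pr=0$, a contradiction.
\end{proof}

\section{Realizing differential equations}

\subsection{Proof of Theorem \ref{T:main}: outline}

We first replace $\Sigma$ by a system of $2$--forms with constant coefficients (\S\ref{S:const}). Next we construct a space $\fa$, with a large subspace, on which \eqref{E:ipr} restricts to exactly that system (\S\ref{S:large}). Lemma \ref{L:trap} then gives (i) (\S\ref{S:i}). Parts (ii) and (iii) are obtained by transporting these solutions to other period domains (\S\S\ref{S:ii}--\ref{S:iii}). In each case we check (R2) and (R3) as we go, and leave (R1) to \S\ref{S:fini}.

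\subsection{Reduce to constant coefficients}\label{S:const}

We may assume that $n\ge2$, by adding a variable and equations stating that $y$ does not depend on it. Let $W$ be the vector space whose coordinates are the $x_i$, the $y_j$, and the derivatives of the $y_j$ up to some positive order that suffices to write $\Sigma$. Each $y\in\bC[[x]]^m$ has a prolongation $X_y:(\bC^n,0)\to W$.

Let $\Theta$ be the finite set of polynomial $1$--forms on $W$ consisting of the usual contact forms and of the forms $P\,\td x_1$, where $P=0$ is an equation of $\Sigma$. Set
\[
 \Omega=\mathrm{span}\{\td\theta,\ \td(x_1\theta),\ \td(x_2\theta)\mid\theta\in\Theta\}.
\]
Let $d\ge2$ bound the degrees of the coefficients of the forms $x_i\theta$. Put
\[
 R=W\op S^2W\op\dots\op S^dW,\qquad \mathbf v(X)=(X,X^2,\dots,X^d),
\]
and
\[
 \Gamma=\{\gamma\in{\textstyle\bigwedge^2}R^*\mid\mathbf v^*\gamma\in\Omega\}.
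\]
Every element of $\Omega$ is a sum of forms $\td P\wedge\td X_i$ with $\deg P\le d$, so $\mathbf v^*\Gamma=\Omega$. Write $x:R\to W\to\bC^n$ for the projection, and define
\[
 \xi_y=\mathbf v(X_y)-\mathbf v(X_y(0)):(\bC^n,0)\to(R,0).
\]
The series $x_1y_j$ are among the components of $\xi_y$, so $\xi_y$ determines $y$.

\begin{lemma}\label{L:const}
Let $\xi:(U,0)\to(R,0)$ be a germ such that $\bar x=x\circ\xi$ is a submersion and $\xi\equiv\xi_y\circ\bar x$ modulo $\fm^{d+1}$ for some $y$. Then $\xi^*\Gamma=0$ if and only if $\xi=\xi_{y'}\circ\bar x$ for a solution $y'$ of $\Sigma$.
\end{lemma}

\begin{proof}
If $y'$ is a solution, then $X_{y'}^*\Omega=0$, and so $\xi_{y'}^*\Gamma=0$. Conversely, assume that $\xi^*\Gamma=0$. Write $\xi=(\xi^1,\dots,\xi^d)$, and set
\[
 X=X_y(0)+\xi^1,\qquad w_j=\xi^j-X^j+X(0)^j\in\fm^{d+1}\otimes S^jW .
\]
The $S^{j+1}W$--valued form $\td(X^j)\wedge\td X$ vanishes identically. So the components of $\td\xi^j\wedge\td\xi^1$ lie in $\xi^*\Gamma$, and $\td w_j\wedge\td X=0$.

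We claim that any $w\in\fm^{j+1}\otimes S^jW$ with $\td w\wedge\td X=0$ is zero. Choose coordinates on $U$ so that $\partial_1X$ and $\partial_2X$ are independent at $0$. They may then be taken as two of the variables of the polynomial ring $S(W)$ over the ring of power series. The equations $\partial_iw\,\partial_lX=\partial_lw\,\partial_iX$ imply first that $\partial_1X$ divides $\partial_1w$, and then that $\td w=w'\,\td X$ with $w'\in\fm^j\otimes S^{j-1}W$. Here $w'=0$ if $j=0$. Differentiating gives $\td w'\wedge\td X=0$, and the claim follows by induction.

Hence $\xi=\mathbf v(X)-\mathbf v(X(0))$ and $X^*\Omega=0$. For $\theta\in\Theta$ this gives $\td\bar x_1\wedge X^*\theta=\td\bar x_2\wedge X^*\theta=0$, so $X^*\theta=0$. The contact forms show that $X=X_{y'}\circ\bar x$ for some $y'$. The remaining forms show that $y'$ solves $\Sigma$.
\end{proof}

\subsection{A large subspace}\label{S:large}

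Let $R'$ be a vector space of dimension at least three; for (ii) we take $\dim R'\ge p$. Choose bases of $R$ and $R'$, and view $R\op R'$ as a space of column vectors. Let $\bM=\Hom(\bC^4,R\op R')$, with the form $(t,t')=\tr(t^\top t')$. Let $\Mat$ be the space of $4\times4$ matrices, and $\Sym$ the space of symmetric matrices acting on $R\op R'$. We regard $\Gamma$ as a space of skew matrices on $R\op R'$ that vanish on $R'$. Put
\[
 A_0=\Mat\op\Sym,\qquad A=A_0\op\Gamma\op\bC\alpha,\qquad B=\bM^{\op4},
\]
with $\la\beta,\beta\ra=2(\beta_1,\beta_3)+2(\beta_2,\beta_4)$. The first two summands of $B$ span an isotropic subspace $E$, and the last two span an isotropic subspace $E'$.

Let $e_1$ be the first basis vector of $\bC^4$. Embed $\fa=\bM\op\bM$ in $\Hom(A,B)$ by letting $\tau=(t_1,t_2)$ act as follows:
\begin{align*}
 \tau a&=(t_1a,\ t_2a^\top,\ 0,\ 0), && a\in\Mat,\\
 \tau c&=(0,\ 0,\ c\,t_2,\ c^\top t_1), && c\in\Sym\op\Gamma,\\
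 \tau\alpha&=(0,\ t_1e_1e_1^\top,\ 0,\ 0).
\end{align*}
The only products that can be nonzero are
\[
 \la\tau a,\tau'c\ra=\tr\bigl(a^\top(t_1^\top c\,t_2'+t_1'^\top c\,t_2)\bigr),\qquad
 \la\tau\alpha,\tau'c\ra=(t_1e_1)^\top c^\top(t_1'e_1).
\]
The first is symmetric in $\tau,\tau'$, and so is the second when $c\in\Sym$. In particular $[\fa,\fa]=0$. Let $\pi(\tau)\in R$ be the $R$--component of $t_1e_1$. The only remaining equations in \eqref{E:ipr} are those for the pairs $(\alpha,\gamma)$ with $\gamma\in\Gamma$. Therefore
\begin{equation}\label{E:payload}
 \text{a germ $\tau$ with values in $\fa$ solves \eqref{E:ipr} if and only if }(\pi\tau)^*\Gamma=0 .
\end{equation}
Set $\fk=\ker\pi$.

\begin{lemma}\label{L:alg}
Let $\fk'\subset\fk$ have codimension at most one. The following hold, and remain true with $A_0$ in place of $A$.
\begin{enumerate}
\item[(a)] If $\beta\in B$ is orthogonal to $\fk'A_0$, then $\beta=0$.
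\item[(b)] If $v\in\Hom(A,B)$ and $[v,\fk']=0$, then $v\in\fa$. That is, $\fk$ is large.
\item[(c)] If $\sigma:A\to\fa$ is linear and the vectors $\sigma(a)b-\sigma(b)a$, with $a\in A_0$ and $b\in A$, span a space of dimension at most one, then $\sigma=0$.
\item[(d)] If $\sigma:B\to\fa$ is linear and $\la\sigma(\beta)a,\beta'\ra$ is symmetric in $\beta,\beta'$ for all $a\in A_0$, then $\sigma=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orthogonal complement in $\bM$ of $\{t\mid(t,0)\in\fk'\}$ lies in a space of the form $\fn=Re_1^\top+\bC t_*$. The same holds, with another $t_*$, for $\{t\mid(0,t)\in\fk'\}$. Below $e,e',f$ denote vectors of $\bC^4$, and $q,q'$ denote vectors of $R\op R'$. We use two properties of $\fn$.
\begin{enumerate}
\item[(1)] \emph{If $qe^\top\in\fn+(R\op R')e'^\top+q'(\bC^4)^\top$ for all $e$, then $q\in\bC q'$.}

Project to $\bigl((R\op R')/\bC q'\bigr)\otimes\bigl(\bC^4/(\bC e_1+\bC e')\bigr)$. The second factor has dimension at least two, while the image of $\fn$ has dimension at most one.
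\item[(2)] \emph{If $t\in\bM$ and $qq^\top t\in\fn+q'(\bC^4)^\top$ for all $q$, then $t=0$.}

Project to $\bigl((R\op R')/(R+\bC q')\bigr)\otimes\bC^4$. The first factor has dimension at least two, so if $t\ne0$ two general $q$ give independent images. But the image of $\fn$ has dimension at most one.
\end{enumerate}
For $\tau=(t,0)$, $a\in\Mat$ and $c\in\Sym$ we have
\[
 \la\tau a,\beta\ra=(t,\beta_3a^\top),\qquad\la\tau c,\beta\ra=(t,c\beta_2).
\]
For $\tau=(0,t)$ the same formulas hold with $\beta_4a$ and $c\beta_1$ in place of $\beta_3a^\top$ and $c\beta_2$. Now (a) follows from (1) and (2).

\smallskip
(b) Write $v=(v_1,\dots,v_4)$. For $a,a'\in\Mat$ and $c,c'\in\Sym$, the hypothesis says that
\[
 v_3(a')a^\top-v_3(a)a'^\top,\qquad c\,v_2(c')-c'v_2(c),\qquad v_3(c)a^\top-c\,v_2(a)
\]
lie in $\fn$. Take $a=ef^\top$ and $c=qq^\top$, and take $a'$ and $c'$ of rank one. The first expression and (1) give $v_3(a')f=0$, so $v_3$ vanishes on $\Mat$. The second and (2) show that $v_2$ vanishes on $\Sym$. The third and (1) give $v_3(qq^\top)f\in\bC q$.

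A homogeneous quadratic map that sends each $q$ into $\bC q$ is $q$ times a linear form. So $v_3(c)=c\,t_2$ for some $t_2\in\bM$. After subtracting $(0,t_2)\in\fa$ from $v$, the third expression and (2) show that $v_2$ vanishes on $\Mat$. Thus $v_2=v_3=0$ on $A_0$.

The same argument with the elements $(0,t)$ makes $v_1=v_4=0$ on $A_0$, after subtracting some $(t_1,0)\in\fa$. This subtraction does not affect $v_2$ or $v_3$ on $A_0$. Now $v(A_0)=0$, and the hypothesis says that $v(A)$ is orthogonal to $\fk'A_0$. So $v=0$ by (a).

\smallskip
(c) If $0\ne\tau\in\fa$, then $\tau(\Mat)\subset E$ and $\tau(\Sym)\subset E'$ both have dimension at least two. Take $a\in\Mat$ and $b\in\Sym$, and project to $E'$; this gives $\sigma(a)=0$. Then $\sigma(b)(\Mat)$ has dimension at most one for every $b\in A$, so $\sigma(b)=0$.

\smallskip
(d) If $\beta\in E$ and $a\in\Mat$, then $\la\sigma(\beta')a,\beta\ra=0$ for all $\beta'$. So $\sigma(\beta)(\Mat)=0$, and $\sigma(\beta)=0$. For $\beta\in E'$ use $\Sym$.
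\end{proof}

Identify $\fa$ with $R\op\fk$ by means of $q\mapsto(qe_1^\top,0)$. Set $Z=\bC^n\op\fk$, and define
\[
 \varpi:\fa\to Z,\quad\varpi(q,\kappa)=(x(q),\kappa);\qquad
 \tau_y:(Z,0)\to(\fa,0),\quad\tau_y(x,\kappa)=(\xi_y(x),\kappa).
\]
Then $\varpi\tau_y=\mathrm{id}$. The differential of $\tau_y$ at $0$ is injective, and its image contains $\fk$, so is large. Lemma \ref{L:const} and \eqref{E:payload} give

\begin{corollary}\label{C:tau}
Let $\tau:(U,0)\to(\fa,0)$ be a germ such that $\varpi\tau$ is a submersion and $\tau\equiv\tau_y\circ\varpi\tau$ modulo $\fm^{d+1}$ for some $y$. Then $\tau$ solves \eqref{E:ipr} if and only if $\tau=\tau_{y'}\circ\varpi\tau$ for a solution $y'$ of $\Sigma$. In particular, the composite of $\tau_y$ with a submersion solves \eqref{E:ipr} if and only if $y$ solves $\Sigma$.
\end{corollary}

\subsection{The case that $h^{2,0}$ is not prescribed}\label{S:i}

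Let $\Phi(y)$ be the image of the immersion $\Lambda(\tau_y)$. Property (R2) is Corollary \ref{C:tau}. On a horizontal germ with the same $k$--jet as $\Phi(y)$, use $\varpi\,\pr\,u$ as coordinates. The germ is then $\Lambda(u)$, where $u$ solves \eqref{E:ipr} and $u\equiv\tau_y$ modulo $\fm^{k+1}$. For $k$ large, independently of $y$, Lemma \ref{L:trap} shows that $u$ takes its values in $\fa$. Corollary \ref{C:tau} then gives $u=\tau_{y'}$. This is (R3).

\subsection{The case that $h^{2,0}=p\ge3$}\label{S:ii}

\subsubsection{Commuting Hessians}

Give $B^+=Z\op B\op Z^*$ the quadratic form $2\zeta(z)+\la w,w\ra$. The gradient of a function $f(z,w,\zeta)$ is $\nabla f=(f_\zeta,f_w,f_z)$. Put $A^+=\bC a_0\op A$, and consider the germs $u:(B^+,0)\to(\Hom(A^+,B^+),0)$ with $u_{a_0}=\mathrm{id}$. As in \cite{CT}, the equations \eqref{E:ipr} for the pairs $(a_0,a)$ say that $u_a=\nabla f_a$, with $f_a\in\fm^2$ linear in $a\in A$. The other equations,
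\begin{equation}\label{E:hess}
 \la\td\nabla f_a\wedge\td\nabla f_b\ra=0,\qquad a,b\in A,
\end{equation}
say that the Hessians of the $f_a$ commute.

Given a germ $\tau:(Z,0)\to(\fa,0)$ and series $g_a(z)\in\fm^4$, linear in $a$, define
\begin{equation}\label{E:f}
 f_a=\la w,\tau(z)a\ra+g_a(z).
\end{equation}
The first two components of $\nabla f_a$ are $0$ and $\tau(z)a$. Hence
\begin{equation}\label{E:same}
 \la\td\nabla f_a\wedge\td\nabla f_b\ra=\la\td\tau_a\wedge\td\tau_b\ra .
\end{equation}

\begin{lemma}\label{L:hess}
There is a $k$ with the following property. Suppose that a solution of \eqref{E:hess} agrees modulo $\fm^{k+1}$ with a tuple \eqref{E:f} for which $\iota=\td\tau(0)$ is injective with large image. Then the solution is itself of the form \eqref{E:f}.
\end{lemma}

\begin{proof}
Take $k\ge3$, and write the solution as $f+\phi$, where $f$ has the form \eqref{E:f} and
\begin{equation}\label{E:norm}
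 \phi(z,0,0)=0,\qquad\pr\,\phi_w(z,0,0)=0 .
\end{equation}
Here $\phi_w$ is viewed as a function with values in $\Hom(A,B)$. Then $\phi\in\fm^{k+1}$, and $f$ has the same $\iota$ as the given tuple. Suppose that $\phi\ne0$, and replace it by its homogeneous part of lowest degree, which still satisfies \eqref{E:norm}.

The differential of $\nabla f_a$ at $0$ is the linear map
\[
 J_a(z,w,\zeta)=\bigl(0,\ \iota(z)a,\ \la w,\iota(\cdot)a\ra\bigr).
\]
By \eqref{E:same}, $f$ satisfies the equations \eqref{E:hess} with $a\in A_0$. The lowest order terms of these equations for the given solution therefore say that the $1$--forms
\[
 \eta(a,b)=\la\nabla\phi_a,\td J_b\ra-\la\nabla\phi_b,\td J_a\ra,\qquad a\in A_0,\ b\in A,
\]
are closed. Put $v=\phi_w$ and $\sigma(a)=\iota(\phi_{a,\zeta})$. At each point, $\eta$ is the linear map $B^+\to(A_0\otimes A)^*$ given by
\[
 \eta(a,b)=[v,\iota(\td z)](a,b)+\la\td w,\ \sigma(a)b-\sigma(b)a\ra .
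\]

Let $\cY$ be the space of all maps of this shape, with $v\in\Hom(A,B)$ and $\sigma\in\Hom(A,\fa)$. If such a map has rank at most one, then so do its restrictions to $Z$ and to $B$. Largeness gives $v\in\fa$, and Lemma \ref{L:alg}(c) gives $\sigma=0$, so the map is zero. For $k$ large, Lemma \ref{L:ft} now shows that $\eta=0$. Consequently $\phi_\zeta=0$, and $\phi_w$ takes its values in $\fa$.

The second derivatives of $\phi_a$ in $w$ are symmetric, so by Lemma \ref{L:alg}(d) they vanish. Then \eqref{E:norm} forces $\phi=0$, a contradiction.
\end{proof}

\subsubsection{Tits transforms}

The \emph{Tits transform} $\cT(M)$ of $M\subset\OG(p+\ell,V)$ is the image in $\OG(p,V)$ of the incidence manifold $\{(F,\tilde F)\mid F\subset\tilde F\in M\}$, cf.~\cite{KR}. It is swept out by the smooth horizontal Schubert varieties $\Gr(p,\tilde F)$. If $M$ is horizontal, then so is $\cT(M)$. The next proposition recognizes certain Tits transforms from a single tangent space. When $M$ is a point one recovers the germs of Theorem \ref{T:C}.

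\begin{proposition}\label{P:tits}
Let $p\ge3$, let $M'\subset\OG(p,V)$ be a horizontal germ at $o$, and put $h=\dim o^\perp/o$. Suppose that there is a nonzero $a_0\in o$ such that $(T_oM')a_0\subset o^\perp/o$ has codimension $\ell$, and that
\[
 \dim M'=h+(p-2)\ell .
\]
Then $M'$ is the Tits transform of a horizontal germ $M\subset\OG(p+\ell,V)$ of dimension $h-2\ell$. The base point of $M$ is the preimage in $o^\perp$ of $((T_oM')a_0)^\perp$.
\end{proposition}

\begin{proof}
Work over the local ring of $M'$. Let $\cX$ be the module of vector fields, and $F$ the module of sections of the tautological bundle. Differentiation embeds $\cX$ as a direct summand of $\Hom(F,F^\perp/F)$. Differentiating $Q(Xa,a')=0$ gives
\begin{equation}\label{E:sym}
 Q(Xa,Ya')=Q(Ya,Xa'),\qquad X,Y\in\cX,\quad a,a'\in F .
\end{equation}
Call $a\in F$ \emph{regular} if $a(o)\ne0$ and the map $\mathrm{ev}_a:\cX\to F^\perp/F$, $X\mapsto Xa$, has corank at most $\ell$ at $o$. This is a nonempty open condition on $a(o)$, so $F$ has a basis of regular elements.

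Let $a$ be regular, let $K=(\cX a)^\perp\subset F^\perp/F$, and let $\ell'\le\ell$ be the generic rank of $K$. By \eqref{E:sym}, $\ker\mathrm{ev}_a\subset\Hom(F/a,K)$. Therefore
\[
 \dim M'\le(h-\ell')+(p-1)\ell' .
\]
As $p\ge3$, this forces $\ell'=\ell$. So $\mathrm{ev}_a$ has constant rank, and its kernel, its image and $K$ are direct summands. Comparing ranks gives $\ker\mathrm{ev}_a=\Hom(F/a,K)$.

Extend $a$ to a basis of $F$. Given another basis element $a'$ and $\kappa\in K$, choose a third basis element $a''$, and $X\in\ker\mathrm{ev}_a$ with $Xa'=0$ and $Xa''=\kappa$ in $F^\perp/F$. Then \eqref{E:sym} shows that $\kappa$ is orthogonal to $\cX a'$. Hence $\cX F=\cX a=K^\perp$. It follows that $K$ does not depend on $a$, and that it is isotropic, because $K\subset\cX F$. Moreover $\cV=\Hom(F,K)$ lies in $\cX$, and is the sum of the $\ker\mathrm{ev}_a$ with $a$ regular.

Let $\tilde F\subset F^\perp$ be the preimage of $K$. For $a\in F$ and $b\in\tilde F$ we have $Q(a,b)=Q(Xa,b)=0$. Differentiating these gives
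\[
 Q(a,Xb)=0,\qquad Q(Xa,Yb)=Q(Ya,Xb).
\]
Take $a$ regular and $X\in\ker\mathrm{ev}_a$. Then $Xb$ is orthogonal to $F+\cX a=\tilde F^\perp$, so $Xb\in\tilde F$. Thus $\cV\tilde F\subset\tilde F$. Now take any $X\in\cV$ and any $a$. The second identity gives $Q(Xa,Yb)=0$, and the $Xa$ span $\tilde F$ modulo $F$. So $Yb\in\tilde F^\perp$ for all $Y\in\cX$.

We have shown that $\tilde F:M'\to\OG(p+\ell,V)$ is a horizontal map whose differential kills $\cV$. Conversely, a tangent vector at $o$ that is killed by the differential maps $F$ into $\tilde F/F$, and so lies in $\cV$. The map therefore has constant rank $\dim M'-p\ell=h-2\ell$, and is a submersion onto a horizontal germ $M$. Finally, $(F,\tilde F)$ immerses $M'$ in the incidence manifold of $M$, which has the same dimension.
\end{proof}

\subsubsection{The realization}\label{S:real}

Let $V=A^+\op B^+\op(A^+)^*$. Write $A^+=A'\op L$, with $a_0\in A'$ and $\dim A'=p$, and put $\ell=\dim L$ and $o=A'$. Let $M$ be a germ in $\OG(p+\ell,V)$ at $A^+$ on which $t=u_{a_0}\in B^+$ is a system of coordinates. Its points are the graphs of maps $\psi(t):A^+\to B^+\op(A^+)^*$. The germ of $\cT(M)$ at $o$ is the submanifold consisting of the graphs of
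\[
 \bigl(s,\ \psi(t)\circ(1+s)\bigr):A'\to L\op B^+\op(A^+)^*,\qquad s\in\Hom(A',L).
\]
We make two observations.

First, $\cT(M)$ is horizontal only if $M$ is. Indeed, the IPR on $M$ is the vanishing of a $1$--form with values in $\bigwedge^2(A^+)^*$, and the products $(a+sa)\wedge(b+sb)$, with $a,b\in A'$, span $\bigwedge^2A^+$.

Second, $j^{l+1}\cT(M)$ determines $j^l\psi$. Indeed, $s$ and the $B^+$--component of $\psi(t)(a_0+sa_0)$ are coordinates on $\cT(M)$. On the slice $sa_0=0$ the latter equals $t$, and the graphing function is $\psi(t)\circ(1+s)$. Its value and first $s$--derivatives at $s=0$ give $\psi$.

Let $\cG$ consist of the tuples $g=(g_0,(g_a))$ of series in $\fm^4$ on $Z$, with $g_0$ taking values in $Z$. Given $(y,g)$, set $\tau=\tau_y\circ(\mathrm{id}+g_0)$ and define $f$ by \eqref{E:f}. Let $M$ be the image of $\Lambda(u)$, where $u_{a_0}=\mathrm{id}$ and $u_a=\nabla f_a$, and put
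\[
 \Phi(y,g)=\cT(M)\subset\OG(p,V).
\]
Property (R2) follows from the first observation, \eqref{E:same} and Corollary \ref{C:tau}.

For (R3), let $M'$ be horizontal with the same $k$--jet as $\Phi(y,g)$. Then $(T_oM')a_0=L\op B^+$ has codimension $\ell$ in $o^\perp/o=L\op B^+\op L^*$, and $\dim M'=\dim B^++p\ell$. By Proposition \ref{P:tits}, $M'=\cT(M'')$ for a horizontal germ $M''$ at $A^+$ of dimension $\dim B^+$. Since $(T_oM')a_0=L\op\td u_{a_0}(TM'')$, the function $u_{a_0}$ is a system of coordinates on $M''$. So $M''$ is given by a solution $f'$ of \eqref{E:hess}.

By the second observation, $f'\equiv f$ modulo $\fm^{k+1}$. For $k$ large, Lemma \ref{L:hess} shows that $f'$ has the form \eqref{E:f}, with data $\tau'$ and $g_a'$. The germ $\tau'$ solves \eqref{E:ipr} by \eqref{E:same}, and agrees with $\tau$ modulo $\fm^k$. Hence $\varpi\tau'=\mathrm{id}+g_0'$ with $g_0'\in\fm^4$, and Corollary \ref{C:tau} gives $\tau'=\tau_{y'}\circ(\mathrm{id}+g_0')$. Thus $M'=\Phi(y',g')$.

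\subsection{The case of weight four}\label{S:iii}

We will turn a horizontal family of isotropic planes into a null graph ruled by those planes. To make the ruling persist, we first add some summands.

\subsubsection{Auxiliary summands}

Let $Z^\sharp=Z\op Z'$, with $\dim Z'=2\dim\fa$, and let $r=\dim S^2Z^\sharp+2$. Put
\[
 A^\sharp=A\op A_0^{\op r},\qquad A_0^\sharp=A_0^{\op(r+1)},\qquad
 B^\sharp=B^{\op(r+1)},\qquad\fa^\sharp=\fa^{\op(r+1)} .
\]
The summands are numbered $0,\dots,r$, and $\fa^\sharp$ acts diagonally. The bracket of \S\ref{S:ft} is now taken with respect to $A_0^\sharp$, and $[\fa^\sharp,\fa^\sharp]=0$.

A linear map $\iota_j:Z^\sharp\to\fa$ defines a linear map $G_j:S^2Z^\sharp\to S^2A_0^*$ by $G_j(z^2)(a,b)=\la\iota_j(z)a,\iota_j(z)b\ra$. Choose $\iota_1,\dots,\iota_r$ so that
\begin{itemize}
\item $(\iota_i,\iota_j):Z'\to\fa\op\fa$ is onto whenever $i\ne j$;
\item for each $0\ne\sigma\in S^2Z^\sharp$, at least three of the $G_j(\sigma)$ are nonzero.
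\end{itemize}
A general choice has both properties. For the second, fix $\sigma\ne0$. A general $\iota_j$ of rank one has $G_j(\sigma)\ne0$. So the vanishing of $r-2$ of the $G_j(\sigma)$ has codimension at least $r-2$, which exceeds $\dim\mathbb P(S^2Z^\sharp)$.

Given $y$, let $\iota_0$ be the composite of the projection $Z^\sharp\to Z$ with $\td\tau_y(0)$. Set $\iota=(\iota_0,\dots,\iota_r):Z^\sharp\to\fa^\sharp$, and define $G:S^2Z^\sharp\to S^2(A^\sharp)^*$ by $G(z^2)(a,b)=\la\iota(z)a,\iota(z)b\ra$.

\begin{lemma}\label{L:aux}
\emph{(a)} The image of $\iota$ is large.

\emph{(b)} If $\sigma:A^\sharp\to\fa^\sharp$ is linear and $\sigma(a)b=\sigma(b)a$ for all $a,b$, then $\sigma=0$.

\emph{(c)} If $\sigma:A^\sharp\to S^2Z^\sharp$ is linear and nonzero, then the map $A^\sharp\to(A_0^\sharp\otimes A^\sharp)^*$ sending $c$ to
\[
 (a,b)\mapsto G(\sigma(a))(b,c)-G(\sigma(b))(a,c)
\]
has rank at least two.
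\end{lemma}

\begin{proof}
(a) Suppose that $[v,\iota z]=0$ for all $z$ in a subspace $Z''$ of codimension at most one. Let $v_{ij}$ be the component of $v$ from the $j$--th summand of $A^\sharp$ to the $i$--th summand of $B^\sharp$. By Lemma \ref{L:alg}(b), each $v_{ii}$ lies in $\fa$. For $a\in A_0^\sharp$ in the $i$--th summand and $b$ in the $j$--th, with $i\ne j$, we have
\[
 \la v_{ij}b,\iota_i(z)a\ra=\la v_{ji}a,\iota_j(z)b\ra,\qquad z\in Z''.
\]
If $i\ge1$, restrict to those $z\in Z'\cap Z''$ with $\iota_j(z)=0$. Then $\iota_i(z)$ ranges over a subspace of codimension at most one in $\fa$, and Lemma \ref{L:alg}(a) gives $v_{ij}=0$. The right side now vanishes for $i=0$, so $v_{0j}=0$ by the same lemma.

(b) If $a$ and $b$ lie in different summands, so do $\sigma(a)b$ and $\sigma(b)a$, and both vanish. Thus $\sigma$ respects the summands, and Lemma \ref{L:alg}(c) applies to each.

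(c) Choose $b$ in one summand, say the $i$--th, with $\sigma(b)\ne0$. There are two indices $j\ge1$, different from $i$, with $G_j(\sigma(b))\ne0$. Let $a$ and $c$ range over the sum of these two summands. The values of $G$ are block diagonal, so the displayed expression reduces to $-G(\sigma(b))(a,c)$. This form has two nonzero blocks.
\end{proof}

\subsubsection{Ruled graphs}

In the notation of \S\ref{S:four}, take
\[
 T=A^\sharp\op Z^\sharp,\qquad H=B^\sharp\op S^2Z^\sharp\op(S^2Z^\sharp)^* .
\]
Write a graph as $\varphi=(s,z;\ \nu,\rho,h;\ \lambda,\mu)\in T\op H\op T^*$, the last five components being functions of $(s,z)$. It is null if and only if
\begin{equation}\label{E:null}
 2\,\td s\cdot\td\lambda+2\,\td z\cdot\td\mu+\la\td\nu,\td\nu\ra+2\,\td h\cdot\td\rho=0 ,
\end{equation}
where the products are symmetric. Call $\varphi$ \emph{ruled} if $\rho$ is independent of $s$, if $\nu$ and $\lambda$ have degree at most one in $s$, and if $h$ and $\mu$ have degree at most two in $s$.

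For a ruled graph write $\chi=(s,\nu,\lambda)=\chi_0(z)+\chi_s(z)$, where $\chi_s=(s,u_s,\lambda_s)$ is linear in $s$. Put $\mu'=\mu+h\cdot\partial_z\rho$. Then \eqref{E:null} becomes
\[
 Q(\td\chi,\td\chi)+2\,\td z\cdot\td\mu'=2\,h\cdot\mathrm{Hess}\,\rho .
\]
Its $\td s^2$ part says that $Q(\chi_a,\chi_b)=0$, which is \eqref{E:chart}. Its $\td s\,\td z$ part says that
\[
 Q(\chi_a,\partial_z\chi_0+\partial_z\chi_s)+\partial_a\mu'=0,\qquad a\in A^\sharp .
\]
Now $Q(\chi_a,\partial_z\chi_b)$ is skew in $a,b$, while $\partial_a\partial_b\mu'$ is symmetric. So this equation holds if and only if the planes $\{\chi_a(z)\mid a\in A^\sharp\}$ form a horizontal family and
\begin{equation}\label{E:mu}
 \mu'=\mu_0(z)-Q(\chi_s,\partial_z\chi_0)
\end{equation}
for some $\mu_0$. The $\td z^2$ part is
\begin{equation}\label{E:h}
 Q(\td_z\chi,\td_z\chi)+2\,\td z\cdot\td_z\mu'=2\,h\cdot\mathrm{Hess}\,\rho .
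\end{equation}
If $\rho\equiv z^2/2$ modulo $\fm^3$, then $h\mapsto h\cdot\mathrm{Hess}\,\rho$ is invertible, and \eqref{E:h} merely determines $h$. (This is the device of free maps, due to Nash \cite{N}.)

Let $\cG$ consist of the tuples
\[
 g=(g_0,\dots,g_r,\ \chi_0,\ \mu_0,\ \rho-z^2/2)
\]
of series in $\fm^4$ on $Z^\sharp$. Here $g_0$ takes values in $Z$, the other $g_j$ in $\fa$, and $\chi_0$ in $B^\sharp\op(A^\sharp)^*$. Given $(y,g)$, let $\pr_Z:Z^\sharp\to Z$ be the projection and set
\begin{equation}\label{E:u}
 u=\bigl(\tau_y\circ(\pr_Z+g_0),\ \iota_1+g_1,\ \dots,\ \iota_r+g_r\bigr):(Z^\sharp,0)\to(\fa^\sharp,0).
\end{equation}
Define $\chi_s$ by $\Lambda(u)$, then $\mu'$ by \eqref{E:mu}, and $h$ by \eqref{E:h}. This yields a ruled graph $\varphi(y,g)$, and we put $\Phi(y,g)=\hat\varphi(y,g)$.

By the computation above, $\varphi(y,g)$ is null if and only if $u$ solves \eqref{E:ipr}. Only the $0$--th summand imposes a condition, so (R2) follows from Corollary \ref{C:tau}. The quadratic parts of $\nu$, $\rho$ and $h$ are
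\begin{equation}\label{E:quad}
 \nu_2=\iota(z)s,\qquad\rho_2=z^2/2,\qquad h_2=\tfrac12G(\cdot)(s,s).
\end{equation}

\subsubsection{Persistence of the ruling}

\begin{lemma}\label{L:ruled}
There is a $k$ such that every null graph with the same $k$--jet as some $\varphi(y,g)$ is ruled.
\end{lemma}

\begin{proof}
Take $k\ge3$. Expanding in $s$, write the null graph as $\varphi+\delta\varphi$, where $\varphi$ is ruled and
\[
 \delta\rho\in(s),\qquad\delta\nu,\delta\lambda\in(s)^2,\qquad\delta h,\delta\mu\in(s)^3 .
\]
Then $\delta\varphi\in\fm^{k+1}$, and $\varphi$ has the quadratic parts \eqref{E:quad}. Suppose that $\delta\varphi\ne0$. Let $l\ge k$ be the largest integer with $\delta\nu,\delta\rho,\delta h\in\fm^l$ and $\delta\lambda,\delta\mu\in\fm^{l+1}$. From now on the first three symbols denote the homogeneous parts of degree $l$, and the last two those of degree $l+1$. They are not all zero.

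Give $s$ and $\td s$ weight one, and $z$ and $\td z$ weight zero. All terms of $Q(\td\varphi,\td\varphi)$ have weight at most two. So the terms of \eqref{E:null} that have weight at least three and coefficients of degree $l$ give
\[
 \td s\cdot\td\delta\lambda+\td z\cdot\td\delta\mu+\la\td\nu_2,\td\delta\nu\ra
 +\td h_2\cdot\td\delta\rho+\td\rho_2\cdot\td\delta h=0 .
\]
Introduce the $1$--form
\[
 \eta=\delta\lambda\cdot\td s+\delta\mu\cdot\td z+\la\delta\nu,\td\nu_2\ra
 +\delta\rho\cdot\td h_2+\delta h\cdot\td\rho_2 .
\]
For constant vectors $a,b\in A^\sharp$ and $e,e'\in Z^\sharp$, the equation becomes
\begin{equation}\label{E:three}
\begin{aligned}
 \partial_a\eta_b+\partial_b\eta_a&=2\,G(\delta\rho)(a,b),\\
 \partial_e\eta_a+\partial_a\eta_e&=2\,\la\delta\nu,\iota(e)a\ra,\\
 \partial_e\eta_{e'}+\partial_{e'}\eta_e&=2\,\delta h\cdot(ee').
\end{aligned}
\end{equation}

Let $f(a,b)=\frac12(\partial_a\eta_b-\partial_b\eta_a)$, for $a\in A_0^\sharp$ and $b\in A^\sharp$. This polynomial is homogeneous of degree $l$. With $v(a)=\partial_a\delta\nu$ and $\sigma(a)=\partial_a\delta\rho$, the first two lines of \eqref{E:three} give
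\[
 \partial_ef=[v,\iota e],\qquad
 \partial_cf(a,b)=G(\sigma(a))(b,c)-G(\sigma(b))(a,c),\qquad c\in A^\sharp .
\]
By Lemma \ref{L:aux}(a,c), a linear map on $T$ of this shape has rank at most one only if $v\in\fa^\sharp$ and $\sigma=0$, in which case it is zero. For $k$ large, Lemma \ref{L:ft} gives $f=0$. Hence $\sigma=0$, and $v$ takes its values in $\fa^\sharp$.

Since $\delta\rho\in(s)$, it follows that $\delta\rho=0$. The vector $(\partial_av)b=\partial_a\partial_b\delta\nu$ is symmetric in $a,b$, so it vanishes by Lemma \ref{L:aux}(b). Since $\delta\nu\in(s)^2$, it follows that $\delta\nu=0$.

Now $\eta_a=\delta\lambda(a)\in(s)^2$, and $\partial_a\eta_b$ is skew by \eqref{E:three}. The second $s$--derivatives of $\eta_a$ therefore vanish, so $\delta\lambda=0$. The second line of \eqref{E:three} shows that $\eta_e\in(s)^3$ is independent of $s$, so $\eta_e=0$. The third line gives $\delta h=0$, and then $\delta\mu=0$. This is a contradiction.
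\end{proof}

We can now verify (R3). By \S\ref{S:four} and Lemma \ref{L:ruled}, for $k$ large a horizontal germ with the same $k$--jet as $\Phi(y,g)$ comes from a null ruled graph with the same $k$--jet as $\varphi(y,g)$. Its data $\chi_0$, $\mu_0$ and $\rho-z^2/2$ lie in $\fm^4$. Its planes are $\Lambda(u')$, where $u'$ solves \eqref{E:ipr} and agrees with \eqref{E:u} modulo $\fm^k$. By Lemmas \ref{L:trap} and \ref{L:aux}(a), $u'$ takes its values in $\fa^\sharp$. Corollary \ref{C:tau}, applied to the $0$--th component, shows that $u'$ has the form \eqref{E:u}. Finally \eqref{E:mu} and \eqref{E:h} show that the germ is some $\Phi(y',g')$.

\subsection{Fini}\label{S:fini}

It remains to check (R1). In each case the graphing functions of $\Phi(y,g)$ are obtained from $(y,g)$ by a fixed finite sequence of operations of the following kinds: polynomial operations, differentiation, integration along rays, substitution of series without constant term, inversion of a map tangent to the identity, and inversion of a matrix with fixed invertible constant term. Each acts polynomially on jets, with bounded loss of order, and preserves convergence. If $\Sigma$ is defined over $\bQ$, then all our choices can be made over $\bQ$.

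Conversely, $(y,g)$ is recovered from the graphing functions as follows. In (i), $\tau_y$ is one of them. In (ii), \S\ref{S:real} recovers $\nabla f_a$, whose restriction to $w=\zeta=0$ is $(0,\tau a,\td g_a)$. Then $\mathrm{id}+g_0=\varpi\tau$ and $\tau_y=\tau\circ(\varpi\tau)^{-1}$. In (iii), the series $\chi_0$, $\rho$, $\mu_0$ and $u=\partial_s\nu$ are read off along $s=0$. This gives the $g_j$, and $\tau_y$ is obtained as before from the restriction to $Z$ of the $0$--th component of $u$. In all cases the $x_1y_j$ are components of $\tau_y$.

These steps lose a bounded number of orders and preserve convergence. Those that lead to $y$ involve no integration, and so preserve algebraicity. Theorem \ref{T:main} is proved. \qed

\section{Jets of variations of Hodge structure}

Call a $k$--jet of an $N$--dimensional submanifold at $o\in D$ \emph{integrable} if it is the jet of a convergent horizontal germ, and \emph{formally integrable} if it is the jet of a formal one. For $k=1$ both conditions say that the jet is an integral element \cite{May}. In higher order the situation is very different.

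\begin{proposition}\label{P:jets}
Fix $p\ge3$. There are a period domain of weight two with $h^{2,0}=p$, and integers $N$ and $k$, such that the following hold.
\begin{enumerate}
\item[(a)] No algorithm decides whether a $k$--jet defined over $\overline\bQ$ is integrable, or whether it is formally integrable.
\item[(b)] Some $k$--jet defined over $\overline\bQ$ is formally integrable but not integrable.
\item[(c)] Some integrable $k$--jet is not the jet of any algebraic horizontal germ.
\item[(d)] Neither the integrable nor the formally integrable $k$--jets form a constructible set, or a set definable in an o-minimal structure. The integrable $k$--jets are not preserved by $\mathrm{Aut}(\bC/\overline\bQ)$.
\end{enumerate}
The same holds for jets of Calabi--Yau type in a period domain of weight four.
\end{proposition}

\noindent The proposition is proved in \S\ref{S:prf}.

\begin{remark}[Sharpness]\label{R:sharp}
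Suppose that the weight is two and $h^{2,0}\le2$. By Example \ref{eg:contact}, the horizontal germs are parameterized, up to a linear change of coordinates, by arbitrary functions. Truncating these functions shows that every formally integrable jet is the jet of an algebraic horizontal germ. It also exhibits the integrable $k$--jets as the image of an explicit morphism of varieties. So they form a constructible set, and membership is decidable. By Theorem \ref{T:BG}, the same applies to germs of Calabi--Yau type in weight three; in lower weight they satisfy no equation. Thus each of (a)--(d) fails in these cases, and so does the analogue of Theorem \ref{T:main}.
\end{remark}

\begin{remark}[Prolongation]
For each $l$, the $k$--jets that extend to a germ satisfying the IPR to order $l$ form a constructible set. By (d), no finite number of prolongations of the IPR detects all the obstructions to formal integrability, even in a fixed period domain. The regularity assumptions in the Cartan--Kuranishi procedure, as described in \cite[\S2]{CGG}, are therefore indispensable for the IPR.
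\end{remark}

\subsection{Proof of Proposition \ref{P:jets}}\label{S:prf}

By the solution of Hilbert's tenth problem \cite{Mat}, there is an integer polynomial $P(\lambda,i_1,\dots,i_n)$, with $n\ge2$, such that the set of $\lambda\in\bN$ for which $P(\lambda,\cdot)$ has a zero in $\bN^n$ is not recursive. Let $\Sigma$ consist of the equations
\begin{gather*}
 \textstyle\prod_i(1-x_i)\cdot P(\lambda,x_1\partial_1,\dots,x_n\partial_n)\,y_1=1,\\
 x_1^2\,\partial_1y_2=y_2-x_1,\qquad\partial_1y_3=y_3,\\
 (1-x_1)(1-x_2)(x_1\partial_1-\lambda'x_2\partial_2)\,y_4=x_1x_2,
\end{gather*}
in the unknowns $y_1,\dots,y_4,\lambda,\lambda'$, together with equations stating that $\lambda,\lambda'$ are constant, that $y_2,y_3$ depend only on $x_1$, and that $y_4$ depends only on $x_1,x_2$. The first equation is the one used by Denef--Lipshitz \cite[Theorem 4.11]{DL}. The other three are classical.

Realize $\Sigma$ by Theorem \ref{T:main}(ii) or (iii), and take $k\ge l_0$ in (R3). For a tuple $y$ of unknowns put $j(y)=j^k\Phi(y,0)$; this depends only on the $(k+l_0)$--jet of $y$. If that is the jet of a formal (convergent) solution, then $j(y)$ is formally integrable (integrable). Conversely, if $j(y)$ is the jet of a formal, convergent or algebraic horizontal germ, then by (R1)--(R3) the system $\Sigma$ has a solution of the same kind with the same value at $0$ as $y$. The four equations are independent. In treating one of them, we fix convergent solutions of the others with coefficients in $\overline\bQ$.

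\smallskip
(a) For $\lambda\in\bN$, the first equation has a formal solution if and only if $P(\lambda,\cdot)$ has no zero in $\bN^n$. The solution is then $\sum_Ix^I/P(\lambda,I)$, and it converges. Given $\lambda$, first look for a zero $I$ with $|I|\le k+l_0$. If there is none, truncate the series in degree $k+l_0$ and compute $j(y)$. This jet is integrable, or formally integrable, exactly when $P(\lambda,\cdot)$ has no zero. An algorithm for either question would therefore contradict the choice of $P$.

\smallskip
(b) The only formal solution of the second equation is the divergent series $\sum_{i\ge0}i!\,x_1^{i+1}$.

\smallskip
(c) The only solution of the third equation with $y_3(0)=1$ is $e^{x_1}$.

\smallskip
(d) The fourth equation has no formal solution if $\lambda'$ is a positive rational number. Otherwise
\[
 y_4=\sum_{i,j\ge1}\frac{x_1^ix_2^j}{i-\lambda'j}
\]
is a solution, and every solution has these coefficients for $i,j\ge1$. Truncation defines a jet $j_{\lambda'}$ which is a rational function of $\lambda'$ over $\overline\bQ$.

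The series converges when $\lambda'$ is not real, and also, by Liouville's inequality, when $\lambda'$ is an algebraic irrational. So the positive real $\lambda'$ for which $j_{\lambda'}$ is integrable form a dense set with dense complement, and the same is true of formal integrability. Such a set is not definable in an o-minimal structure.

Finally, choose an irrational $\lambda'>0$ with $|i-\lambda'j|<j^{-j}$ for infinitely many pairs $(i,j)$. Then $\lambda'$ is transcendental, the series diverges, and $j_{\lambda'}$ is not integrable. An automorphism of $\bC$ over $\overline\bQ$ that sends $\lambda'$ to a non-real number carries $j_{\lambda'}$ to an integrable jet. \qed

\subsection{Finitely determined germs}

Call a horizontal germ \emph{finitely determined} if, for some $k$, it is the only horizontal germ with its $k$--jet. Such a germ, if it has positive dimension, is maximal: inside a larger horizontal germ it could be perturbed to arbitrarily high order. The Schubert varieties of Theorem \ref{T:C} are examples. In general these germs are very far from Hermitian symmetric.

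\begin{corollary}
In weight two there are finitely determined, convergent horizontal germs that are not algebraic. Moreover, for every irreducible variety $Y$ there is a finitely determined germ whose Zariski closure is a horizontal subvariety of $\check D$ birational to the product of $Y$ with an affine space.
\end{corollary}

\begin{proof}
Use the exact realization of \S\ref{S:i}, with $k\ge l_0$. If $y$ is the only solution of $\Sigma$ with its value at $0$, then $\Phi(y)$ is the only horizontal germ with its $k$--jet. The exponential function gives the first assertion.

For the second, we may assume that $Y$ is a hypersurface $P(x,y)=0$ of dimension at least two, with $P(0,0)=0$ and $\partial_yP(0,0)\ne0$. Let $\Sigma$ be this equation, and let $y$ be its solution with $y(0)=0$. The Zariski closure $Y'\subset W$ of the image of $X_y$ is birational to $Y$. The polynomial map
\[
 u(X,\kappa)=\bigl(\mathbf v(X)-\mathbf v(X_y(0)),\ \kappa\bigr)
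\]
embeds $W\times\fk$ in $\fa$. By \S\ref{S:large}, the differentials of the polynomial $1$--forms $\la\td u_a,u_b\ra$ lie in $\Omega$. So each of these forms is the differential of a polynomial, plus a combination of the forms $\theta$, $x_1\theta$ and $x_2\theta$ with $\theta\in\Theta$. The latter vanish along $X_y$. Hence the coordinates $\lambda$ of $\Phi(y)$ are restrictions of polynomials on $W\times\fk$, and the Zariski closure of $\Phi(y)$ in the chart \eqref{E:chart} is isomorphic to $Y'\times\fk$.
\end{proof}

\end{document}
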